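\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathbf{SAT}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\bits}{\{0,1\}}

\title{Width-parameterized SAT: Sharper Time-Space Tradeoffs\\ and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a CNF formula $\phi$ be given with a tree decomposition of its incidence graph, of width $w$ and with $N$ nodes. For every $0\le\epsilon\le1$ we count the satisfying assignments of $\phi$ deterministically in time-space
$\big(O^*(2^{w+(1-\epsilon)w\log N}),\,O^*(2^{\epsilon w})\big)$.
The same space also suffices for time $O^*(2^{(1-\epsilon)w\log(|\phi|/w)+O(w)})$. This improves the tradeoff of Chen, Lou, Papakonstantinou and Tang at every space bound. In their running time the coefficient of $w\log N$ stays above $1.14$ for all $\epsilon\le 1$; in ours it is $1-\epsilon$.

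We then show that the exponent $(1-\epsilon)w\log(|\phi|/w)$, including its leading constant, is optimal for monotone programs. These may use any separators and any caching policy.

The same authors conjectured that time $2^{o(w\log|\phi|)}$ forces space $2^{\Omega(w)}$. We prove this for general resolution. For unrestricted algorithms the conjecture remains open.
\end{abstract}

\section{Introduction}

Dynamic programming decides $\sat$ on a formula $\phi$ of tree-width $w$ in time $O^*(2^{O(w)})$, but its tables are about as large as its running time. Alekhnovich and Razborov \cite{AR02} asked what can be done with less memory.

Chen, Lou, Papakonstantinou and Tang \cite{CLPT11} answered with a family of algorithms; the journal version, with Allender, is \cite{ACLPT14}. For an integer $c\ge2$, a real $0<\delta<1$ and a decomposition with $N$ nodes, their main theorem gives time-space
\begin{equation}\label{eq:old}
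\Big(O^*\big(3^{(\lambda_c(\log N-c)+c)(1-\delta)w}\big),\ O^*\big(2^{c\delta w}\big)\Big),
\end{equation}
where $\lambda_2\approx1.44$ and $\lambda_c$ decreases to $1$. They proved this optimal within their framework, and proposed that the logarithm in the exponent is unavoidable.

\medskip\noindent
\textbf{Conjecture} (\cite{CLPT11}). On formulas whose width $w$ is $\omega(\log|\phi|)$ and at most $|\phi|^{1-\Omega(1)}$, an algorithm for $\sat$ that takes time $O^*(2^{o(w\log|\phi|)})$ must use space $2^{\Omega(w)}$.
\medskip

Three losses appear in \eqref{eq:old}: the base $3$, the factor $\lambda_c$ in the time exponent, and the factor $c$ in the space exponent. We remove all three. We also prove that monotone methods cannot improve the resulting exponent.

\paragraph{Related work}
The conjecture is tied to improving Savitch's simulation \cite{ACLPT14,PW16}. We know of no later improvement of \eqref{eq:old} for general CNFs at intermediate space bounds.

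The closest algorithmic idea comes from linearly ordered computations. The short-path routine of Barnes, Buss, Ruzzo and Schieber \cite{BBRS98} enumerates blocks of states and passes one block-sized vector through a recursion. Aaronson and Chen \cite{AC17} use this idea to simulate quantum circuits. For a \emph{path} decomposition of the \emph{primal} graph, their argument essentially gives our bound in terms of $N$. Fixing some indices to shrink tables is known as conditioning or slicing \cite{Dar01,DV20}. Deeds, Merkl, Pichler and Suciu \cite{DMPS25} compare general evaluation plans of this kind for queries of fixed size.

Slivovsky and Szeider \cite{SS20} obtained time and space $O^*(2^w)$ for incidence graphs using algebraic transforms. F\"urer and Yu \cite{FY14} used such transforms to save space. The two endpoints $\epsilon=1$ and $\epsilon=0$ of our tradeoff are thus known or follow readily from known methods. Our claim concerns the range between them.

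For lower bounds, parse trees of monotone circuits go back to Jerrum and Snir \cite{JS82}. Komarath, Pandey and Rahul \cite{KPR22} used them to characterize the monotone formula size of homomorphism polynomials by tree-depth. For general resolution with space $S$, Beame, Beck and Impagliazzo \cite{BBI16} and Beck, Nordstr\"om and Tang \cite{BNT13} proved length lower bounds of the form $(2^{\Omega(w)}/S)^{e}$, with $e$ of order $\log\log|\phi|/\log\log\log|\phi|$. For regular resolution, \cite{BBI16} has a nearly logarithmic exponent.

Recently announced algorithms count the satisfying assignments of bounded-length CNFs on $n$ variables in time $2^{O(n\log\log n/\sqrt{\log n})}$ \cite{Ope26,Cla26}. That bound is weaker than the width-based ones when $w\le n^{1-\Omega(1)}$. Nothing below depends on the Exponential Time Hypothesis or on its failure.

\paragraph{Our contribution and techniques}
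Theorem~\ref{thm:main} says that each halving of the memory of dynamic programming costs at most a factor $N$ in time. It holds for arbitrary tree decompositions of the incidence graph, with no degree restriction, and it counts solutions.

The algorithms of \cite{CLPT11} keep one table indexed jointly by all boundary bags of a subtree. They must therefore limit the number of these bags, which causes the factors $c$ and $\lambda_c$. We treat a subtree as a multilinear map that receives a separate table for each lower boundary bag. The sizes of these tables add instead of multiplying, so every split can be balanced. Inclusion-exclusion on the clauses removes the base $3$.

Theorem~\ref{thm:mono} gives the matching lower bound for monotone programs. Theorem~\ref{thm:res} raises the exponent $e$ for general resolution to $\Theta(\log|\phi|)$, which proves the Conjecture in that model. Both follow from one bisection lemma. The recursive subdivision of time, and the formulas, restriction and critical sets used for resolution, follow \cite{BBI16,BNT13}. The new ingredient is to measure progress by \emph{where} the computation has advanced, instead of by the size of the part already processed.

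\section{Preliminaries}

\subsection{Notation}
Logarithms are binary, and $[\ell]=\{1,\dots,\ell\}$. A formula $\phi$ with $n$ variables and $m$ clauses has $|\phi|=n+m$. Algorithms run on a RAM, and $O^*$ hides factors polynomial in the length of the input, which includes the decomposition. Assignments to disjoint sets are combined by juxtaposition. A function applied to an assignment reads only the bits on which it is defined.

\subsection{Tree-Width}
\begin{definition}
A \emph{tree decomposition} of a graph $(V,E)$ is a rooted tree $\mathcal T$ with a \emph{bag} $X_p\subseteq V$ at each node $p$. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. We write $N$ for the number of nodes, $k$ for the largest bag size, and $w=k-1$ for the \emph{width}.
\end{definition}

The \emph{incidence graph} of $\phi$ has the variables and clauses as vertices, and joins each clause to its variables. We assume $w\ge1$.

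Let $A_p$ be the intersection of $X_p$ with the bag of the parent of $p$, with $A_p=\emptyset$ at the root. Let $B_p=X_p\setminus A_p$. A \emph{piece} is a nonempty connected set $P$ of nodes. If $q$ is its top node, we put $A(P)=A_q$ and $B(P)=\bigcup_{p\in P}B_p$. A \emph{hole} of $P$ is a node outside $P$ whose parent is in $P$.

A vertex belongs to $B_p$ exactly when $p$ is the highest node whose bag contains it. This gives two facts.
\begin{itemize}
\item[(F1)] The sets $B_p$ partition $V$. A vertex of $B_p$ occurs only in bags of the subtree rooted at $p$.
\item[(F2)] The sets $A(P)$ and $B(P)$ are disjoint, and their union contains every bag of $P$.
\end{itemize}

\subsection{Truth assignments and clause bits}
Given a function $f_p$ on $\bits^{X_p}$ for each node $p$, put
\begin{equation}\label{eq:Z}
Z=\sum_{a\in\bits^V}\ \prod_{p}f_p(a).
\end{equation}

\begin{lemma}\label{lem:ie}
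For every tree decomposition of the incidence graph of $\phi$ there are polynomial-time computable functions $f_p$, with values in $\{0,1,-1\}$, such that $Z$ is the number of satisfying assignments of $\phi$.
\end{lemma}
\begin{proof}
For a truth assignment $x$ and a literal $z$, let $z(x)\in\bits$ be the value of $z$. The indicator that $x$ satisfies a clause $C$ is
\[
1-\prod_{z\in C}(1-z(x))=\sum_{y_C\in\bits}(-1)^{y_C}\prod_{z\in C}\big(1-y_C\,z(x)\big).
\]
Multiply over all $C$ and sum over $x$. The result is a sum with one bit for each vertex of the incidence graph. Each factor $(-1)^{y_C}$ or $1-y_Cz(x)$ depends on one vertex or on the two ends of one edge. Assign it to a node whose bag contains these vertices, and let $f_p$ be the product of the factors assigned to $p$.
\end{proof}

\section{Basic algorithmic results}

\subsection{Splitting node}
We use the standard centroid lemma.
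\begin{lemma}\label{lem:centroid}
If the nodes of a piece $P$ have nonnegative weights of total $\mu$, one can find in polynomial time a node $p\in P$ such that every component of $P\setminus\{p\}$ has weight at most $\mu/2$.
\end{lemma}
\begin{proof}
Start at any node. While deleting the current node leaves a component of weight above $\mu/2$, move to the neighbor in that component. The side just left has weight below $\mu/2$, so the walk never turns back and must stop.
\end{proof}

\subsection{Splitting nodes and tables}
A \emph{table on} a set $Y\subseteq V$ is a function on $\bits^Y$, stored explicitly.

\begin{definition}
Let $P$ be a piece, and let $\rho\in\bits^F$ assign a set $F\subseteq V$ of \emph{fixed} vertices. Let $M$ consist of a table $M_h$ on $A_h\setminus F$ for each hole $h$ of $P$. Then $\Val(P,\rho,M)$ is the table on $A(P)\setminus F$ given by
\begin{equation}\label{eq:val}
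\Val(P,\rho,M)(a)=\sum_{b\in\bits^{B(P)\setminus F}}\ \prod_{p\in P}f_p(\rho ab)\prod_{h\text{ hole of }P}M_h(ab).
\end{equation}
\end{definition}

This is well defined by (F2), since $A_h$ lies in the bag of the parent of $h$. For $P=\mathcal T$ and $F=\emptyset$ the table has the single entry $Z$. If $M$ also contains tables for other nodes, they are ignored.

The first identity fixes more vertices. Write $M|_\sigma$ for the tables obtained by substituting the bits of $\sigma$.

\begin{lemma}\label{lem:fix}
Let $Y\subseteq(A(P)\cup B(P))\setminus F$. For every $a\in\bits^{A(P)\setminus F}$,
\[
\Val(P,\rho,M)(a)=\sum_{\sigma}\Val(P,\rho\sigma,M|_\sigma)(a),
\]
where $\sigma$ ranges over the assignments to $Y$ that agree with $a$ on $Y\cap A(P)$.
\end{lemma}
\begin{proof}
Group the terms of \eqref{eq:val} by the restriction of $b$ to $Y\cap B(P)$.
\end{proof}

The second identity splits $P$ at a node $p\in P$. For each child $c$ of $p$ that lies in $P$, let $P_c$ be the component of $P\setminus\{p\}$ containing $c$, and put $M_c=\Val(P_c,\rho,M)$. The other children of $p$ are holes of $P$, so now every child has a table. Define a table on $A_p\setminus F$ by
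\begin{equation}\label{eq:node}
M_p(a)=\sum_{b\in\bits^{B_p\setminus F}}f_p(\rho ab)\prod_{c\text{ child of }p}M_c(ab).
\end{equation}
If $p$ is not the top of $P$, let $P_0$ be the component of $P\setminus\{p\}$ containing the parent of $p$. Its holes are $p$ and those holes of $P$ whose parents lie in $P_0$.

\begin{lemma}\label{lem:split}
If $p$ is the top of $P$, then $\Val(P,\rho,M)=M_p$. Otherwise $\Val(P,\rho,M)=\Val(P_0,\rho,M)$, where $M_p$ serves as the table of the hole $p$.
\end{lemma}
\begin{proof}
By (F1), the only factors of \eqref{eq:val} that read bits of $B(P_c)$ are the $f_q$ with $q\in P_c$ and the tables of the holes of $P_c$. By distributivity, summing over these bits first replaces those factors by $M_c$. Do this for every $c$. The bits of $B_p$ are now read only by $f_p$ and the tables of the children of $p$. Summing over them replaces these factors by $M_p$. What remains is $M_p$ itself if $p$ is the top, and otherwise the sum \eqref{eq:val} for $P_0$.
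\end{proof}

\section{Algorithms for time-space tradeoffs}

\begin{theorem}\label{thm:main}
Let $\phi$ be given with a tree decomposition of its incidence graph, with $N$ nodes and largest bag size $k$. For every integer $0\le t\le k$, the satisfying assignments of $\phi$ can be counted deterministically in space $O^*(2^{k-t})$ and time
\[
O^*\Big(2^{k}\cdot\min\big\{N,\ 2|\phi|/t\big\}^{\,t}\Big).
\]
For $t=0$ the last factor is read as $1$.
\end{theorem}

\begin{corollary}\label{cor:eps}
For every $0\le\epsilon\le1$, space $O^*(2^{\epsilon w})$ suffices for time $O^*(2^{w+(1-\epsilon)w\log N})$, and also for time $O^*(2^{(1-\epsilon)w\log(|\phi|/w)+O(w)})$.
\end{corollary}
\begin{proof}
Take $t=\lfloor(1-\epsilon)w\rfloor$, so that $k-t\le\epsilon w+2$. For the second bound, write $t\log(2|\phi|/t)=t\log(|\phi|/w)+t\log(2w/t)$. The last term is $O(w)$.
\end{proof}

At space $O^*(2^{\epsilon w})$, the coefficient of $w\log N$ in the time exponent of \eqref{eq:old} is $\lambda_c(1-\epsilon/c)\log3$. This exceeds $1.14$ for every $c\ge 2$ and $\epsilon\le1$. Table~\ref{tab} compares the coefficients. Corollary~\ref{cor:eps} also covers a regime that \eqref{eq:old} does not reach. For $0\le\delta\le1$ and $N\ge2$, it gives time $O^*(2^{(1+\delta)w})$ in space $O^*(2^{w-\delta w/\log N})$.

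\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\epsilon$ & $0$ & $0.25$ & $0.5$ & $0.75$ & $0.9$\\\hline
\cite{CLPT11}, trees, best $c$ & 1.58 & 1.54 & 1.46 & 1.35 & 1.26\\
\cite{CLPT11}, paths only & 1 & 0.875 & 0.75 & 0.625 & 0.55\\
Corollary~\ref{cor:eps}, trees & 1 & 0.75 & 0.5 & 0.25 & 0.1\\\hline
\end{tabular}
\caption{The coefficient of $w\log N$ in the time exponent, at space $O^*(2^{\epsilon w})$.}\label{tab}
\end{table}

\subsection{A tradeoff algorithm for a given tree decomposition}
Put $s=k-t$. A \emph{splitting rule} is a polynomial-time procedure that picks a node in each piece. Algorithm~\ref{alg} fixes just enough vertices of the chosen bag to leave at most $s$ of them free. For each assignment to the newly fixed vertices, it evaluates the lower components and feeds the result to the upper component.

\begin{algorithm}[h]
\caption{$\Eval(P,\rho,M)$, where $\rho\in\bits^F$}\label{alg}
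\begin{algorithmic}[1]
\STATE $p\leftarrow$ the node of $P$ picked by the splitting rule
\STATE $Y\leftarrow$ the first $\max\{0,|X_p\setminus F|-s\}$ vertices of $X_p\setminus F$
\STATE $W\leftarrow$ the zero table on $A(P)\setminus F$
\FORALL{$\sigma\in\bits^Y$}
\STATE $M'\leftarrow M|_\sigma$
\STATE for each child $c$ of $p$ in $P$, set $M'_c\leftarrow\Eval(P_c,\rho\sigma,M')$
\STATE compute $M'_p$ by \eqref{eq:node}, using $\rho\sigma$ and $M'$
\STATE $W'\leftarrow M'_p$ if $p$ is the top of $P$, and $W'\leftarrow\Eval(P_0,\rho\sigma,M')$ otherwise
\STATE for each $a\in\bits^{A(P)\setminus F}$ that agrees with $\sigma$, add $W'(a)$ to $W(a)$
\ENDFOR
\RETURN $W$
\end{algorithmic}
\end{algorithm}

The initial call has $P=\mathcal T$, $F=\emptyset$ and no tables.

\begin{lemma}\label{lem:correct}
$\Eval(P,\rho,M)$ returns $\Val(P,\rho,M)$. In every call made from the initial one,
\begin{equation}\label{eq:inv}
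|A(P)\setminus F|\le s\quad\text{and}\quad|A_h\setminus F|\le s\ \text{ for every hole $h$ of $P$}.
\end{equation}
\end{lemma}
\begin{proof}
We prove correctness by induction on $|P|$. By Lemma~\ref{lem:split}, lines 5--8 compute $W'=\Val(P,\rho\sigma,M|_\sigma)$. By (F2), Lemma~\ref{lem:fix} applies to $Y$, so line 9 accumulates the required table.

Condition \eqref{eq:inv} is trivial in the initial call. After line 2 we have $|X_p\setminus(F\cup Y)|\le s$. The only new sets that \eqref{eq:inv} involves in the recursive calls are $A(P_c)=A_c$ and $A_p$, and both lie in $X_p$. The other sets are inherited, and $F$ only grows.
\end{proof}

\subsection{Splitting depth}
Lines 1 and 2 do not depend on the values of $\rho$ or $M$. The pieces met by the algorithm therefore form a fixed hierarchy. It has $N$ members, since each node is picked in exactly one piece. All calls on a piece $P$ use the same set $F$ and the same set $Y$, which we call $Y_P$. Define the \emph{weighted splitting depth}
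\[
\Delta=\max_P\sum_{Q\supseteq P}|Y_Q|,
\]
where $P$ and $Q$ range over the hierarchy.

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg} performs $O^*(2^{s+\Delta})$ operations and stores $O^*(2^s)$ values at a time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:correct}, every table has at most $2^s$ entries. Computing \eqref{eq:node} runs over the assignments to $X_p\setminus(F\cup Y)$, of which there are at most $2^s$. So one iteration of the loop costs $O^*(2^s)$, apart from its recursive calls.

Each iteration calls each component once. Over the whole run, the loop of a piece $P$ is therefore iterated $\prod_{Q\supseteq P}2^{|Y_Q|}\le2^\Delta$ times. Summing over the $N$ pieces gives the time bound. The recursion has depth at most $N$, and each level holds $O(N)$ tables.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $t\ge1$. There is a splitting rule with $\Delta\le t\log N+t$, and one with $\Delta\le t\log(|V|/t)+2t$.
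\end{lemma}
\begin{proof}
Always $|Y_P|\le k-s=t$. For the first rule, apply Lemma~\ref{lem:centroid} with unit weights. A chain in the hierarchy then has at most $\log N+1$ pieces.

For the second rule, give node $p$ the weight $|B_p|$. A piece at depth $j\ge0$ then has $|B(P)|\le|V|/2^j$. By (F2) and \eqref{eq:inv},
\[
|X_p\setminus F|\le|A(P)\setminus F|+|B(P)|\le s+|B(P)|,
\]
so $|Y_P|\le\min\{t,|V|/2^j\}$. Write $|V|/t=2^{J+\theta}$ with an integer $J\ge0$ and $0\le\theta<1$. Since $2^\theta\le1+\theta$,
\[
\Delta\le\sum_{j\ge0}\min\{t,|V|/2^j\}=t(J+1)+t2^\theta\le t(J+\theta+2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg} on the functions of Lemma~\ref{lem:ie}, where $|V|=|\phi|$. The answer lies between $0$ and $2^n$, so all arithmetic can be done modulo $2^{n+1}$. If $t=0$ then $\Delta=0$. Otherwise the two rules of Lemma~\ref{lem:depth} give $2^{s+\Delta}\le2^kN^t$ and $2^{s+\Delta}\le2^k(2|\phi|/t)^t$, respectively. Use the better rule and apply Lemma~\ref{lem:cost}.
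\end{proof}

\subsection{Optimality}
Algorithm~\ref{alg} only adds and multiplies values of the $f_p$, in an order determined by the decomposition. We show that no method of this kind has a better leading constant.

\begin{definition}
A \emph{monotone program} of length $L$ with $S$ registers is a sequence of $L$ steps. Each step overwrites one register with an indeterminate, a nonnegative constant, or the sum or product of two previously written registers. The output is the polynomial computed in step $L$.
\end{definition}

Let $G_{n,k}$ be the graph on $[n]$ in which $u<v$ are adjacent when $v-u<k$. The sets of $k$ consecutive vertices form a path decomposition of width $k-1$. With four indeterminates $y_{uv}(\cdot,\cdot)$ for each edge, put
\[
Z_{n,k}=\sum_{a\in\bits^n}m_a,\qquad m_a=\prod_{uv\in E(G_{n,k})}y_{uv}(a_u,a_v).
\]
Substituting zeros and ones counts the solutions of any 2-CNF whose clauses lie on edges of $G_{n,k}$. We only require the output to have the right monomials, so the lower bound also covers table-based decision procedures that use $\vee$ and $\wedge$ formally in place of $+$ and $\times$.

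\begin{theorem}\label{thm:mono}
Let $k\ge3$, $n\ge5k$ and $r=\big\lfloor\log\frac{n-k+2}{2(k-1)}\big\rfloor$. If the output of a monotone program of length $L$ with $S$ registers has the same set of monomials as $Z_{n,k}$, then
\[
L\cdot\big(S(\log L+3)\big)^{r+1}\ge2^{(k-1)r}.
\]
\end{theorem}

We begin with the bisection lemma. For $\tau\in[L]$, run a binary search that starts from $[0,L]$. It splits the current interval $[\tau_0,\tau_1]$ at $\lfloor(\tau_0+\tau_1)/2\rfloor$ and keeps the half containing $[\tau-1,\tau]$, until only that interval is left. Let $Q(\tau)$ be the set of endpoints of all intervals visited. Then $\tau-1\in Q(\tau)$ and $|Q(\tau)|\le\log L+3$.

\begin{lemma}\label{lem:bisect}
Let $g,r\ge1$ and $\ell\ge2^{r+1}g$ be integers. Let $H_0,\dots,H_L\subseteq[\ell]$, with $H_0=\emptyset$ and $H_L=[\ell]$. Then there are a time $\tau\in[L]$ and $r$ positions in $[\ell]$, pairwise at distance at least $g$, such that each of these positions $i$ is of one of two kinds.
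\begin{itemize}
\item A \emph{border}: for some $\tau'\in Q(\tau)$, the set $H_{\tau'}$ omits $i$ and contains $i-1$ or $i+1$.
\item A \emph{jump}: $i\in H_\tau\setminus H_{\tau-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
We maintain a time interval $[\tau_0,\tau_1]$, an interval $R\subseteq[\ell]$, and a list of $j$ selected positions. The selected positions are at distance at least $g$ from each other and from $R$, and
\[
R\cap H_{\tau_0}=\emptyset,\qquad R\subseteq H_{\tau_1},\qquad|R|\ge2g(2^{r-j}-1).
\]
Initially the time interval is $[0,L]$, $R=[\ell]$ and $j=0$.

To \emph{select} $i\in R$, add it to the list, delete from $R$ the positions at distance less than $g$ from $i$, and keep the longer of the two remaining intervals. Its length is at least $(|R|-2g)/2$, so the invariants are preserved. In particular, $R$ is nonempty while $j<r$. We stop as soon as $j=r$, and take $\tau=\tau_1$.

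Suppose $\tau_1-\tau_0\ge2$, and let $\tau'=\lfloor(\tau_0+\tau_1)/2\rfloor$. As long as $R$ meets both $H_{\tau'}$ and its complement, it contains two consecutive positions of which exactly one lies in $H_{\tau'}$. Select the one outside $H_{\tau'}$. When this is no longer possible, either $R\subseteq H_{\tau'}$ and we set $\tau_1=\tau'$, or $R\cap H_{\tau'}=\emptyset$ and we set $\tau_0=\tau'$.

If we reach $\tau_1-\tau_0=1$, every position of $R$ is a jump for $\tau=\tau_1$, and we select such positions until $j=r$.

The binary search for the final $\tau$ visits all the time intervals that we used. Hence every midpoint $\tau'$ above lies in $Q(\tau)$, and the positions selected there are borders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
A \emph{parse tree} has its nodes labeled by steps, and its root labeled $L$. A product node has two children, labeled by the steps that produced its operands. A sum node has one child, for one of its operands. The leaves are indeterminates or positive constants. Since nothing cancels, the monomials of the output are exactly the products of the leaves of parse trees, up to coefficients.

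Let step $j$ label a node of some parse tree, and let $m'$ be the monomial formed by the leaves outside the subtree of that node. For every monomial $m$ of step $j$, the product $mm'$ is a monomial of $Z_{n,k}$. So all such $m$ use the same edge set $E_j$, namely the edges missing from $m'$.

Call a vertex \emph{inside} $j$ if all its edges lie in $E_j$. Call it \emph{pinned} by $j$ if some but not all of them do. A pinned vertex $v$ receives a value from $m'$, so all monomials of step $j$ give it the same value $\beta_j(v)$. Consequently,
\begin{equation}\label{eq:pin}
\text{if $j$ occurs in a parse tree of $m_a$, then $a_v=\beta_j(v)$ for all $v$ pinned by $j$.}
\end{equation}

Fix $a$ and a parse tree of $m_a$. A node is \emph{live} at time $\tau$ if its label is at most $\tau$, and it is the root or its parent has a label above $\tau$. The value of the step labeling a live node is in a register after step $\tau$.

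Let $\ell=n-k+2$, and for $i\in[\ell]$ let $I_i=\{i,\dots,i+k-2\}$. Let $H_\tau$ be the set of $i$ such that $I_i$ contains a vertex inside the label of a node live at time $\tau$. Then $H_0=\emptyset$ and $H_L=[\ell]$. Apply Lemma~\ref{lem:bisect} with $g=k-1$. The $r$ resulting sets $I_i$ are pairwise disjoint.

Suppose $i$ is a border at time $\tau'$. Then some step $j$ live at that time has an inside vertex $v$ in $I_{i-1}$ or $I_{i+1}$, and none in $I_i$. Thus $v=i-1$ or $v=i+k-1$, and $v$ is adjacent to every vertex of $I_i$. Each vertex of $I_i$ therefore has an edge in $E_j$ without being inside $j$. So $j$ pins all of $I_i$.

Suppose $i$ is a jump. A node that is live at time $\tau$ but not at time $\tau-1$ has label $\tau$, and its children are live at time $\tau-1$. So $I_i$ contains a vertex $v$ inside step $\tau$, and no vertex inside those children. The node is not a leaf, because all degrees are at least $2$. It is not a sum, because its child would have the same edge set. Hence step $\tau$ multiplies the values of two steps $j_1,j_2$, and $E_\tau=E_{j_1}\cup E_{j_2}$. Every vertex of $I_i$ equals $v$ or is adjacent to it, so it has an edge in $E_\tau$. It is therefore pinned by $j_1$ or $j_2$. The same two steps serve for all jumps.

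We have associated with $a$ a time $\tau$ and a tuple of $r+1$ steps, allowing repetitions. The value of each step is in a register at some time in $Q(\tau)$, and together the steps pin at least $(k-1)r$ vertices. There are at most $L(S(\log L+3))^{r+1}$ choices for the time and the tuple. By \eqref{eq:pin}, each choice is associated with at most $2^{n-(k-1)r}$ of the $2^n$ assignments. The theorem follows.
\end{proof}

\begin{corollary}\label{cor:tight}
Fix $0\le\epsilon<1$ and a sufficiently large constant $c$. Let $k=\omega(\log n)$ and $k=o(n)$. The minimum length of a monotone program for $Z_{n,k}$ with $2^{\epsilon k}n^c$ registers is
\[
2^{(1-\epsilon\pm o(1))\,k\log(n/k)}.
\]
\end{corollary}
\begin{proof}
The polynomial $Z_{n,k}$ has the form \eqref{eq:Z}, with each $f_p$ a product of indeterminates. On it, Algorithm~\ref{alg} unrolls to a monotone program. Lemmas~\ref{lem:cost} and~\ref{lem:depth} with $t=\lceil(1-\epsilon)k\rceil$ give the upper bound.

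For the lower bound, note that $r=\log(n/k)-O(1)$ tends to infinity. We may assume $\log L\le kr$, so that $\log(\log L+3)=O(\log n)=o(k)$. Theorem~\ref{thm:mono} then gives $\log L\ge(k-1)r-(r+1)(\epsilon+o(1))k$.
\end{proof}

\section{The complexity of bounded width $\sat$ in resolution}

The Conjecture concerns all algorithms. Here we prove it for those whose runs on unsatisfiable formulas yield resolution refutations of comparable length and space.

\paragraph{More preliminaries and notation}
A \emph{resolution refutation} of length $L$ and space $S$ is a sequence $\mathcal C_0=\emptyset,\mathcal C_1,\dots,\mathcal C_L$ of sets of at most $S$ clauses, with the empty clause in $\mathcal C_L$. We require $\mathcal C_\tau\subseteq\mathcal C_{\tau-1}\cup\{C_\tau\}$, where $C_\tau$ is a clause of the formula or a resolvent of two clauses in $\mathcal C_{\tau-1}$.

We use the existence of expanders \cite{HLW06}. There are constants $d$ and $0<\eta\le1$ such that, for every $b\ge2$, some $b$-vertex graph of maximum degree at most $d$ has at least $\eta|U|$ edges leaving each vertex set $U$ with $|U|\le b/2$.

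Take $\ell$ copies $K_1,\dots,K_\ell$ of this graph, called \emph{columns}, and join corresponding vertices of consecutive columns. Give each edge $e$ of the resulting connected graph two variables $x_e,x'_e$. Choose bits $\chi(v)$ with odd sum. The Tseitin formula $\phi_{b,\ell}$ expresses in CNF, without extra variables, the constraint
\[
\bigoplus_{e\ni v}(x_e\oplus x'_e)=\chi(v)
\]
at every vertex $v$. It is unsatisfiable, its clauses have bounded length, and $|\phi_{b,\ell}|=\Theta(b\ell)$.

The formula comes with a path decomposition of width $\Theta(b)$. For $i=1,\dots,\ell$ in order, and for each clause of a vertex in $K_i$, form a bag from that clause and the variables of all edges meeting $K_i$.

\begin{theorem}\label{thm:res}
Let $\gamma=\frac\eta4\log\frac43$. For $b\ge2$, $\ell\ge8$ and $r=\lfloor\log(\ell/4)\rfloor$, every resolution refutation of $\phi_{b,\ell}$ of length $L$ and space $S$ satisfies
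\[
L\cdot\big(S(\log L+3)\big)^{r+1}\ge2^{\gamma br}.
\]
\end{theorem}
\begin{proof}
Form a random restriction $\rho$ as follows. Independently for each edge, choose one of its two variables uniformly and give it a uniform value.

Fix $\rho$. For a clause $C$, let $U(C)$ be the set of vertices $v$ for which some extension of $\rho$ falsifies $C$ and violates only the constraint at $v$.

\begin{claim}
\begin{enumerate}
\item[(a)] If $C$ is a clause of the formula, then $|U(C)|\le1$. If $C$ is empty, then $U(C)$ contains all vertices.
\item[(b)] If $C$ is a resolvent of $C'$ and $C''$, then $U(C)\subseteq U(C')\cup U(C'')$.
\item[(c)] If an edge has exactly one end in $U(C)$, then one of its variables occurs in $C$.
\item[(d)] If $U(C)\ne\emptyset$, then $\rho$ makes no literal of $C$ true.
\end{enumerate}
\end{claim}

Falsifying a clause of the formula violates the constraint it came from. Any extension of $\rho$ violates an odd number of constraints. Flipping the free variables along a path changes the status of exactly its two ends, so we can cancel violations in pairs and move the last one to any vertex. This proves (a). An assignment that falsifies a resolvent falsifies a premise, which proves (b). For (c), suppose neither variable of the edge occurs in $C$. Flipping its free variable keeps $C$ false and moves the violation to the other end, so both ends lie in $U(C)$. Part (d) is immediate.

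Let $H_\tau$ be the set of $i$ such that $|U(C)\cap K_i|>b/2$ for some $C\in\mathcal C_\tau$. By (a), $H_0=\emptyset$ and $H_L=[\ell]$. Apply Lemma~\ref{lem:bisect} with $g=2$. For each of the $r$ positions $i$, we find a clause $C$ such that at least $\eta b/4$ edges meeting $K_i$ have exactly one end in $U(C)$.

Suppose $i$ is a border at time $\tau'$. Then for some $C\in\mathcal C_{\tau'}$, the set $U(C)$ contains more than $b/2$ vertices of a column next to $K_i$, and at most $b/2$ vertices of $K_i$. If $|U(C)\cap K_i|\ge b/4$, expansion gives $\eta b/4$ suitable edges within $K_i$. Otherwise more than $b/4$ of the edges between the two columns are suitable.

Suppose $i$ is a jump. Then $|U(C_\tau)\cap K_i|>b/2$, so by (a) the clause $C_\tau$ is a resolvent of two clauses in $\mathcal C_{\tau-1}$. Since $i\notin H_{\tau-1}$, part (b) shows that one of these premises $C$ has $b/4<|U(C)\cap K_i|\le b/2$. Expansion again gives the required edges. The same two premises serve for all jumps.

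No edge meets two columns at distance at least $2$. By (c) and (d), for every $\rho$ there are thus a time $\tau$ and a tuple of $r+1$ clauses from $\bigcup_{\tau'\in Q(\tau)}\mathcal C_{\tau'}$, allowing repetitions, with two properties:
\begin{enumerate}
\item[(i)] together they contain variables of at least $\eta br/4$ different edges;
\item[(ii)] $\rho$ makes none of their literals true.
\end{enumerate}
The collection of candidate times and tuples does not depend on $\rho$, and has size at most $L(S(\log L+3))^{r+1}$. Fix a tuple satisfying (i), and choose one of its literals on each of those edges. These literals are made true independently, each with probability $1/4$. So (ii) has probability at most $(3/4)^{\eta br/4}=2^{-\gamma br}$. The union bound proves the theorem.
\end{proof}

\begin{corollary}
Let $\phi=\phi_{b,\ell}$, and suppose that its width $w=\Theta(b)$ satisfies $w=\omega(\log|\phi|)$ and $w\le|\phi|^{1-\Omega(1)}$. Every resolution refutation of $\phi$ in space at most $2^{\gamma b/4}=2^{\Theta(w)}$ has length $2^{\Omega(w\log|\phi|)}$.
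\end{corollary}
\begin{proof}
Here $\ell=\Theta(|\phi|/b)$, so $r=\Omega(\log|\phi|)$. We may assume $\log L\le br$, so that $\log(\log L+3)=o(b)$. Since $r+1\le2r$, Theorem~\ref{thm:res} gives $\log L\ge(\gamma/2-o(1))br$.
\end{proof}

\section{Conclusions}
With space $O^*(2^{\epsilon w})$, satisfiability and model counting can be solved with time exponent $(1-\epsilon)w\log(|\phi|/w)+O(w)$ on any tree decomposition of the incidence graph. The leading constant is optimal for monotone programs, already on path decompositions. For resolution, the logarithmic factor is necessary until the space is exponential in the width.

The Conjecture for unrestricted algorithms is not settled here. Our lower bounds do not apply to programs that exploit cancellation in the summation itself, and it is open whether such programs can even lower the constant $1-\epsilon$. It is also open to determine the exact constant for resolution.

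\end{document}
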